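\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[2]
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\pp}{\mathfrak p}
\newcommand{\new}{\mathrm{new}}
\newcommand{\ov}{\overline}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Newforms of Half-Integral Weight]{Local and Global Newforms of
Half-Integral Weight at Arbitrary Level and Character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a finite extension of $\Q_p$, where $p=2$ is allowed, and let
$\eta$ be any character of its unit group. We give a closed formula for the
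dimension of the $(\ov{K_0(\pp^n)},\eta)$-fixed space in every irreducible
genuine representation of $\widetilde{\SL}_2(F)$ other than the even Weil
representations. It involves only conductors and root numbers of twists of the
Waldspurger lift. When the lift is sufficiently ramified, all newvectors occur
at a single level, and they have a canonical basis indexed by square classes.

As a consequence we obtain a newform theory for $S_{k+1/2}(N,\chi)$ for every
level $N$ and every character $\chi$. It consists of an Atkin--Lehner
decomposition, the exact multiplicity of each newform of weight $2k$, and a
multiplicity one theorem.

Finally, we extend Niwa's isomorphism to all totally real fields, and we
characterize by Hecke operators the forms whose Shimura lift is new at an odd
prime $p$ with $p^2\mid N$, when $\chi^2=1$.
\end{abstract}

\keywords{Metaplectic groups, local newforms, dyadic fields, Shimura
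correspondence, modular forms of half-integral weight}
\maketitle

\section{Introduction}

Shimura's correspondence \cite{Shimura} attaches a newform $\Phi$ of weight
$2k$ to each Hecke eigenform in $S_{k+1/2}(N,\chi)$ orthogonal to the unary
theta series. It does not say how many forms of a given level and character
lie over $\Phi$, at which levels they are new, or how to tell them apart. In
integral weight such questions are settled by one local statement, Casselman's
formula for the dimension of a space of fixed vectors \cite{Casselman}. In
half-integral weight the corresponding formula has been missing at the primes
above $2$.

In this paper we prove such a formula for every $p$-adic field $F$ and every
character $\eta$ of the units. Let $\pi$ be an irreducible genuine
representation of $\widetilde{\SL}_2(F)$ with generic Waldspurger lift $\tau$,
and let $\rho=\tau\otimes\eta$. Theorem~\ref{thm:dim} gives the dimension of
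the $(\ov{K_0(\pp^n)},\eta)$-fixed space of $\pi$ for all $n$.
Theorem~\ref{thm:deep} shows that, once $\rho$ is sufficiently ramified, all
newvectors occur at the level
\[
 n=c(\rho)+\ord(4),
\]
and that there is exactly one, up to scalars, for each square class of units
$a$ with
\[
 \chi_a(-1)\,\varepsilon(\tfrac12,\tau\otimes\chi_a)=\eta(-1).
\]
Over $\Q_2$ the remaining representations fit in a table of five lines.

These results give a newform theory over $\Q$ with no hypothesis on the level
or the character (Theorem~\ref{thm:global}). We decompose $S_{k+1/2}(N,\chi)$
into new spaces, compute the multiplicity of every $\Phi$ in each, and split
the multiplicity spaces into lines by conditions on Fourier coefficients. Over
any totally real field we obtain
$S_{k+1/2}(4\mathfrak n,\chi)\simeq S_{2k}(2\mathfrak n,\chi^2)$ for all
squarefree $\mathfrak n$.

The classical results in this direction come from comparing trace formulas.
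They begin with Niwa \cite{Niwa} and Kohnen \cite{Kohnen}. Under the hypothesis
$\chi^2=1$, Ueda proved trace identities at all levels \cite{Ueda88}, built a
newform theory for the plus space of level $4M$, $M$ odd, by means of twisting
operators \cite{Ueda93}, and reported one for level $2^m$ \cite{Ueda04}. The
idea of separating newforms by square classes is due to Kohnen and Ueda. See
also Ueda--Yamana \cite{UY}, and Hiraga--Ikeda \cite{HI} for the plus space
over totally real fields. Baruch and Purkait \cite{BP1,BP2} described new
spaces of levels $4M$ and $8M$, with $M$ odd and squarefree, as eigenspaces of
local Hecke operators. Our starting point is the paper of Baruch, Karameris and
Purkait \cite{BKP}, which computes local Hecke operators for odd $p$ and
quadratic $\eta$ with the aim of reaching all odd $M$. We define oldforms as
Serre and Stark do in weight $1/2$ \cite{SS}.

On the local side, Waldspurger \cite{W81} described the fixed vectors in
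principal series and special representations over $\Q_p$. Roberts and Schmidt
\cite{RS} proved in every residual characteristic that the total number of
newforms equals the number of Whittaker models, but did not determine the
levels at which they occur. For odd residual characteristic, conductors,
dimensions and newvectors were found by Ishimoto \cite{I1,I2}, and in that case
our local results are a reformulation of his with a different proof. Both
\cite{BKP} and \cite{I1,I2} use the construction of supercuspidal
representations by compact induction from a maximal compact subgroup over which
the cover splits. There is no such splitting when $p=2$.

We use no model of the supercuspidal representations. The dimension we want is
an integral of a character, and the identity of Schultz \cite{Schultz} moves
this integral to $\PGL_2$. The main point is that it can then be evaluated
exactly. Averaging the Weil index leaves only two square classes of a certain
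discriminant. On the first, the weight in the integral depends on the product
$P(1)P(-1)$, where $P$ is a characteristic polynomial, and it splits into terms
computed by Casselman's formula. The second either duplicates one of these
terms up to sign, or is an average over one coset in a quaternion algebra.

Section~2 sets up the spaces of fixed vectors and states the results that we
quote. Section~3 proves the dimension formula. Section~4 determines the
newvectors, and Section~5 passes to modular forms. Section~6 relates the
results to Niwa's isomorphism and to the operators of \cite{BKP}.

\section{Vectors of Prescribed $\eta$-type}

Let $F$ be a finite extension of $\Q_p$, with integers $\OO$, maximal ideal
$\pp=\varpi\OO$ and residue field of order $q$. Put $e=\ord(2)$,
$U_0=\OO^\times$ and $U_j=1+\pp^j$, and let $X_j$ be the group of characters of
$\OO^\times/U_j$. Conductor exponents are denoted by $c(\cdot)$. We write
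$x_+=\max(x,0)$, and $[P]$ is $1$ or $0$ according as $P$ is true or false.

Let $\chi_a=(a,\cdot)$ be the Hilbert symbol. We recall some facts on squares
\cite[\S63]{OM}. One has $U_j^2\subset U_{j+e}$ for $j\ge e$, with equality for
$j>e$, and $|\OO^\times/\OO^{\times2}|=2q^e$. The squares in $U_{2e}$ form a
subgroup of index $2$. Choose a nonsquare $\Delta\in U_{2e}$. Then
$E=F(\sqrt\Delta)$ is unramified, and $\OO_E=\OO[\theta]$ where
$\sqrt\Delta=1+2\theta$. The character $\chi_\delta$ is unramified exactly when
$\delta\in F^{\times2}\cup\Delta F^{\times2}$. If $e\geq1$, this fails for some
$\delta\in U_{2e-1}$.

Fix an additive character $\psi$ of conductor $0$, and let $\gamma(b)$ be the
Weil index of $t\mapsto\psi(bt^2)$. By \cite{Rao} we have
$\gamma(-b)=\gamma(b)^{-1}$, $\gamma(\Delta)=\gamma(1)$ and
\[
 \lambda(b,u):=\frac{\gamma(b)}{\gamma(bu)}=(b,u)\frac{\gamma(1)}{\gamma(u)}.
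\]
In particular $\lambda(b,u)=(b,u)$ when $\chi_u$ is unramified.

It is convenient to enlarge the kernel of the double cover of $\SL_2(F)$ from
$\mu_2$ to $\mu_8$. The resulting group $\widetilde G$ has the same genuine
representations. Let $\omega=\omega^+\oplus\omega^-$ be the Weil representation
attached to $\psi$, and let $\mathcal F$ be the Fourier transform with kernel
$\psi(2st)$ and self-dual measure. We denote by $x(b)$, $h(a)$, $y(c)$ the lifts
of
$\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$,
$\left(\begin{smallmatrix}a&0\\0&a^{-1}\end{smallmatrix}\right)$,
$\left(\begin{smallmatrix}1&0\\c&1\end{smallmatrix}\right)$
which act in $\omega$ by
\[
 x(b)\varphi(t)=\psi(bt^2)\varphi(t),\qquad
 h(a)\varphi(t)=|a|^{1/2}\varphi(at),\qquad
 y(c)=\mathcal F^{-1}x(-c)\mathcal F .
\]
The element $h(-1)$ is central. Its eigenvalue on an irreducible representation
is called the central sign. We write $\Theta_\pi$ for the character of $\pi$,
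which is a locally integrable function \cite{Li}.

\begin{lem}\label{lem:weil}
Let $b\neq0$.
\begin{enumerate}
\item If $u=1+bc\neq0$, then $y(c)x(b)=\lambda(b,u)\,x(b/u)h(u^{-1})y(c/u)$.
\item If $a\in\OO^\times$ and $\delta=(1+a)^2+bc\ne0$, then
\[
 (\Theta_{\omega^+}-\Theta_{\omega^-})\bigl(x(b)h(a)y(c)\bigr)
 =\lambda(b,\delta)|\delta|^{-1/2}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
We use Weil's formula
$\int\psi(bt^2+2st)\,dt=\gamma(b)|b|^{-1/2}\psi(-s^2/b)$. The two sides of (1)
have the same image in $\SL_2(F)$, and both send the constant function $1$ to
$\gamma(b)\gamma(-bu)|u|^{-1/2}\psi(bt^2/u)$.

For (2) we need the character of $\omega$ at $x(b)h(-a)y(c)$. For large $R$, the
cutoffs of $\varphi$ and of $\mathcal F\varphi$ to $\pp^{-R}$ commute. Their
product is a projection of finite rank which increases to the identity. The
trace against this projection is
\[
 \int_{\pp^{-R}}\int_{\pp^{-R}}\psi\bigl(bt^2-2(1+a)st-cs^2\bigr)\,dt\,ds .
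\]
By Weil's formula this stabilizes, locally uniformly, at
$\gamma(b)\gamma(-b\delta)|\delta|^{-1/2}$.
\end{proof}

Conjugation by $\operatorname{diag}(\varpi^{-1},1)$ lifts to an automorphism
$\sigma$ of $\widetilde G$. It sends $x(b)$ to $x(b/\varpi)$ and $y(c)$ to
$y(\varpi c)$, hence $h(a)$ to $\chi_\varpi(a)h(a)$ by
Lemma~\ref{lem:weil}(1).

For an irreducible generic representation $\tau$ of $\PGL_2(F)$, let
$\Pi(\tau)$ be the direct sum of the members of its Waldspurger packet with
respect to $\psi$. We use the following results of \cite{W80,W91}.
\begin{enumerate}
\item[(W1)] If $\tau$ is the principal series $\pi(\mu,\mu^{-1})$, then
$\Pi(\tau)$ is the irreducible principal series induced from
$h(a)\mapsto\mu(a)$. If $\tau$ is square-integrable, then $\Pi(\tau)$ has two
constituents, with opposite central signs. Every irreducible genuine
representation, other than the even Weil representations, occurs in exactly one
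$\Pi(\tau)$. Moreover $\Pi(\tau)\circ\sigma\simeq\Pi(\tau\otimes\chi_\varpi)$.
\item[(W2)] Let $\pi\subset\Pi(\tau)$ be a constituent of central sign $z$, and
let $a\in F^\times$. The functionals on $\pi$ with
$\ell(x(b)v)=\psi(ab)\ell(v)$ form a space of dimension
$[\chi_a(-1)\varepsilon(\frac12,\tau\otimes\chi_a)=z]$. We let $\ell_a$ span it.
\end{enumerate}
We also need the character identity proved by Schultz \cite{Schultz}. For
tempered $\tau$ it is the case of rank one of the main theorem of \cite{Luo},
and for principal series it follows from the formula for induced characters.
For almost all $g\in\widetilde G$, with image $\bar g$ in $\SL_2(F)$,
\begin{equation}\label{eq:schultz}
 \Theta_{\Pi(\tau)}(g)
 =(\Theta_{\omega^+}-\Theta_{\omega^-})(g)\,\Theta_\tau(1+\bar g).
\end{equation}
Here $1+\bar g$ represents the class in $\PGL_2=\mathrm{SO}_3$ with the same
nontrivial eigenvalues as $\bar g$, because $(1+\xi)/(1+\xi^{-1})=\xi$.

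From now on we fix $\tau$ and a character $\eta$ of $\OO^\times$. For
$i,j\in\Z$, let $V(i,j)$ be the space of $v\in\Pi(\tau)$ which are fixed by
$x(\pp^i)$ and $y(\pp^j)$ and satisfy $h(a)v=\eta(a)^{-1}v$ for
$a\in\OO^\times$. It lies in the constituent $\pi$ of central sign $\eta(-1)$,
and is zero if there is no such constituent. Put
\[
 V_n=V(0,n),\qquad d(n)=\dim V_n,\qquad n_0=\max(2e,c(\eta)),\qquad
 \kappa=[c(\eta)>2e].
\]
A superscript $\flat$ means that $(\tau,\eta)$ is replaced by
$(\tau\otimes\chi_\varpi,\eta\chi_\varpi)$. Using $\sigma$ we identify
\begin{equation}\label{eq:flat}
 V(i,j)=V^\flat(i+1,j-1).
\end{equation}

Let $K_n=K_0(\pp^n)\subset\SL_2(\OO)$, with inverse image $\ov{K_n}$. For
$n\geq2e$, the group $\ov{K_n}$ acts on $\mathbf 1_\OO\in\omega$ by a genuine
character $\vartheta$, the local theta multiplier. For $n\geq n_0$, the space
$V_n$ consists of the vectors on which $\ov{K_n}$ acts by $\vartheta$ times
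$\eta$ of the lower right entry. This is the $(\ov{K_n},\eta)$-fixed space, and
for odd $p$ it is the space studied in \cite{BKP,I1}.

\begin{lem}\label{lem:low}
If $n<n_0$, then $V_n=0$.
\end{lem}

\begin{proof}
Suppose $V_n\neq0$. By Lemma~\ref{lem:weil}(1), $\lambda(b,u)\eta(u)=1$ for
$0\neq b\in\OO$ and every unit $u\in1+b\pp^n$. Fix $u\in U_{n_+}$ and let $b$
run over the units. We find that $\chi_u$ is unramified, and then that
$\eta(u)=1$. Hence $n_+\geq n_0$. If $n<0$, this forces $e=0$ and $\eta=1$, and
then $b=\varpi$, $u=\Delta$ gives a contradiction.
\end{proof}

Let $V^\new(i,j)$ be a complement of $V(i-1,j)+V(i,j-1)$ in $V(i,j)$. When
$\pi$ is unitary we take the orthogonal complement. Put
$\nu(n)=\dim V^\new(0,n)$.

\begin{lem}\label{lem:old}
We have $V(i,j)=\bigoplus_{i'\le i,\,j'\le j}V^\new(i',j')$, and
\[
 \nu(n)=d(n)-d(n-1)-d^\flat(n-1)+d^\flat(n-2).
\]
\end{lem}

\begin{proof}
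By \eqref{eq:flat} and Lemma~\ref{lem:low}, $V(i,j)=0$ for $i+j<0$. So the new
spaces span, by induction on $i+j$. Since
$V(i-1,j)\cap V(i,j-1)=V(i-1,j-1)$, their dimensions are the mixed second
differences of $\dim V(i,j)$. This gives the formula, and shows that the
dimensions add up to $\dim V(i,j)$.
\end{proof}

The \emph{support} of $v\in\pi$ is the set of $a\in F^\times$ with
$\ell_a(v)\ne0$. For $v\in V_n$ it is a union of cosets of $\OO^{\times2}$ in
$\OO$. Given $r\geq0$, such a vector is a sum of eigenvectors $v_a$ of
$x(\pp^{-r})$, where $a\in\OO/\pp^r$ and $x(b)v_a=\psi(ab)v_a$. We call these
its \emph{components modulo $\pp^r$}. The support of $v_a$ is the part of the
support of $v$ in $a+\pp^r$.

\begin{lem}\label{lem:support}
A vector with empty support is zero. In particular, the vectors of $V_n$
supported in one coset of $\OO^{\times2}$ form a space of dimension at most one.
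\end{lem}

\begin{proof}
If $v$ has empty support, then $x(b)v-v$ vanishes in the coinvariants of $x(F)$
for every character, including the trivial one. So $v$ is fixed by $x(F)$.
Lemma~\ref{lem:weil}(1) with $u=\Delta$ gives $v=(b,\Delta)h(\Delta^{-1})v$ for
all large $b$. Both signs occur, so $v=0$.
\end{proof}

\section{Dimensions}

Extend $\eta$ to $F^\times$ and put $\rho=\tau\otimes(\eta\circ\det)$. This
representation of $\GL_2(F)$ has central character $\eta^2$, and it is unchanged
by $\flat$. For a character $\mu$ of $\OO^\times$ put
\[
 D_\mu(r)=\bigl(r-c(\rho\otimes\mu)+1\bigr)_+,\qquad D=D_1 .
\]
We define a modified conductor by
\[
 c^*=\begin{cases}
 \max(c(\alpha),e+1)+\max(c(\beta),e+1),&\rho=\pi(\alpha,\beta),\\
 \max(c(\rho),2e+2),&\rho\text{ square-integrable},
 \end{cases}
\]
and put $n_1=c^*+2e$. Let $w$ be the cardinality of
\[
 \mathcal A=\{a\in\OO^\times/\OO^{\times2}:
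 \chi_a(-1)\varepsilon(\tfrac12,\tau\otimes\chi_a)=\eta(-1)\}.
\]
If $\rho$ is square-integrable, write $\rho=\rho_0\otimes\alpha$, where $\rho_0$
has the least conductor $c_0$ among the twists of $\rho$. By
\cite[Proposition~3.4]{T78},
\begin{equation}\label{eq:tunnell}
 c(\rho\otimes\mu)=\max(c_0,2c(\alpha\mu)),\qquad 2c(\eta^2)\le c(\rho).
\end{equation}

Let $\Theta(s,a)$ be the value of $\Theta_\rho$ on the class with trace $s$ and
determinant $a$. Note that $\Theta(-s,a)=\Theta(s,a)$. Integrals in $(s,a)$ are
over $\OO\times\OO^\times$ unless a domain is shown, and $\OO$ has volume $1$.
They converge absolutely by Harish-Chandra's bound
$\Theta(s,a)\ll|s^2-4a|^{-1/2}$. Put
\begin{gather*}
 \Omega(j,r)=\{(s,a)\in\OO\times\OO^\times:1+a\in\pp^j,\ 1+a-s\in\pp^r\},\\
 I(j,r)=q^{j+r}\int_{\Omega(j,r)}\Theta,\qquad
 t_+=\tfrac12\Theta(0,-1),\qquad
 t_-=\tfrac12\eta(\Delta)\Theta(0,-\Delta^{-1}).
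\end{gather*}
For $j\geq1$, the number $I(j,r)$ is the mean of $\Theta$ on $\Omega(j,r)$.

We shall twice use the following formula. The mean of a function
$f(a,\ord b,bc)$ over $(a,b,c)\in\OO^\times\times\OO\times\pp^r$ is
\begin{equation}\label{eq:mean}
 q^r\int_{\OO^\times}\int_{\pp^r}\sum_{i=0}^{\ord z-r}f(a,i,z)\,dz\,da .
\end{equation}
Indeed, $\ord b=i$ on a set of measure $(1-q^{-1})q^{-i}$, and there $bc$ is
uniformly distributed in $\pp^{r+i}$.

\begin{lem}\label{lem:GL2}\
\begin{enumerate}
\item If $r\geq\max(1,c(\eta^2\mu^2))$, then
\[
 q^r\int\mu(a)\bigl(\ord(1+a-s)-r+1\bigr)_+\Theta(s,a)=D_\mu(r).
\]
\item If $1\le j\le r$, then
\[
 I(j,r)=\frac{[r\geq c(\eta^2)]}{q-1}
 \sum_{\mu\in X_j}\mu(-1)\bigl(qD_\mu(r)-D_\mu(r+1)\bigr).
\]
\item We have $w=q^e+t_++t_-$ and $w^\flat=q^e+t_+-t_-$.
\end{enumerate}
\end{lem}

\begin{proof}
By \cite{Casselman}, $D_\mu(r)$ is the mean of $\Theta_{\rho\otimes\mu}$ over
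the matrices in $\GL_2(\OO)$ with bottom row congruent to $(0,1)$ modulo
$\pp^r$. The scalars in $U_r$ act trivially. Modulo these scalars the matrices
are $\left(\begin{smallmatrix}a+bc&b\\c&1\end{smallmatrix}\right)$, with trace
$1+a+bc$ and determinant $a$. Now (1) follows from \eqref{eq:mean}.

For $u\in U_r$, the substitution $(s,a)\mapsto(us,u^2a)$ preserves
$\Omega(j,r)$ and multiplies $\Theta$ by $\eta^2(u)$. This proves (2) when
$r<c(\eta^2)$. Otherwise we apply (1), using
\[
 [1+a\in\pp^j]=\frac1{(q-1)q^{j-1}}\sum_{\mu\in X_j}\mu(-a),
 \qquad [m\geq r]=(m-r+1)_+-(m-r)_+ .
\]

For (3), let $\chi$ be a character of $F^\times$ with $\chi^2=1$, and let $j$ be
large. The element
$W=\left(\begin{smallmatrix}0&\varpi^{-j}\\-\varpi^j&0\end{smallmatrix}\right)$
reverses the standard basis of the $\Gamma_0(\pp^{2j})$-fixed vectors of
$\tau\otimes\chi$ and multiplies it by the root number
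\cite{Casselman,Schmidt}. Its trace is therefore
\[
 [c(\tau\otimes\chi)\text{ even}]\,\varepsilon(\tfrac12,\tau\otimes\chi)
 =\tfrac12\bigl(\varepsilon(\tfrac12,\tau\otimes\chi)
 +\varepsilon(\tfrac12,\tau\otimes\chi\chi_\Delta)\bigr).
\]
On $W\Gamma_0(\pp^{2j})$ the matrix trace lies in $\pp^j$ and the determinant is
uniformly distributed in $\OO^\times$. So the displayed number is also the mean
of $\chi(a)\eta(a)^{-1}\Theta(0,a)$ over $\OO^\times$. The function
$\eta(a)^{-1}\Theta(0,a)$ depends only on the square class of $a$, and Fourier
inversion gives
\[
 \Theta(0,a)=\tfrac12\eta(a)\sum_{b\in F^\times/F^{\times2}}
 \chi_b(a)\,\varepsilon(\tfrac12,\tau\otimes\chi_b).
\]
Since $\chi_b(\Delta)=(-1)^{\ord b}$, the numbers $t_++t_-$ and $t_+-t_-$ are
the sums of $\frac12\eta(-1)\chi_b(-1)\varepsilon(\frac12,\tau\otimes\chi_b)$
over the $2q^e$ classes of even and of odd valuation, respectively. This is (3).
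\end{proof}

\begin{prop}\label{prop:AB}
Let $n\geq\max(1,n_0)$. Then $d(n)=A+B$, where
\begin{align*}
 A&=\tfrac12q^{n-e}\int\bigl(\ord(1+a-s)+\ord(1+a+s)-n+1\bigr)_+\Theta(s,a),\\
 B&=\tfrac12q^{n-e}\eta(\Delta)\int_{\Omega(n/2-e,\,n/2)}\Theta(s,a/\Delta)
 \qquad\text{if $n$ is even},
\end{align*}
and $B=0$ if $n$ is odd.
\end{prop}

\begin{proof}
The elements $g=x(b)h(a)y(c)$ with
$(a,b,c)\in\OO^\times\times\OO\times\pp^n$ parametrize $K_n$, and the product
measure is a Haar measure. Put $\delta=(1+a)^2+bc$. By \eqref{eq:schultz} and
Lemma~\ref{lem:weil}(2), $d(n)$ is the mean of
\[
 \eta(a)\lambda(b,\delta)|\delta|^{-1/2}\Theta_\tau(1+\bar g).
\]
The trace and determinant of $1+\bar g$ both equal $\delta/a$. Thus its class in
$\PGL_2(F)$ is the one with $\tr^2/\det=\delta/a$.

Replace $(b,c)$ by $(bu,c/u)$ and average over $u\in\OO^\times$. This removes
all $\delta$ for which $\chi_\delta$ is ramified. For the others,
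$\lambda(b,\delta)=\chi_\delta(\varpi)^{\ord b}$. Apply \eqref{eq:mean}, with
$z=\delta-(1+a)^2$, and substitute $\delta=s^2$ or $\delta=\Delta s^2$. Each
substitution is two-to-one, and $|\delta|^{-1/2}d\delta=q^{-e}ds$.

If $\delta=s^2$, then $\eta(a)\Theta_\tau(1+\bar g)=\Theta(s,a)$ and
$-z=(1+a-s)(1+a+s)$. This contributes $A$.

If $\delta=\Delta s^2$, then
$\eta(a)\Theta_\tau(1+\bar g)=\eta(\Delta)\Theta(s,a/\Delta)$, and $-z$ is the
norm of
\[
 1+a-s\sqrt\Delta=(1+a-s)-2s\theta\in\OO_E .
\]
So $\ord z$ is even, and $\sum_{i=0}^{\ord z-n}(-1)^i=[n\text{ even},\ \ord z\ge n]$.
For even $n$, the inequality $\ord z\geq n$ says that $1+a-s$ and $2s$ lie in
$\pp^{n/2}$, that is, $(s,a)\in\Omega(n/2-e,n/2)$. This contributes $B$.
\end{proof}

\begin{prop}\label{prop:A}
We have
\[
 A=D(n-e)+\sum_{1\le j\le n/2-e}I(j,n-e-j)
 -\tfrac12[n\text{ even}]\,I(\tfrac n2-e,\tfrac n2).
\]
\end{prop}

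\begin{proof}
Put $m=\ord(1+a-s)$, $m'=\ord(1+a+s)$ and $l=\ord(2(1+a))$. The minimum of
$m,m',l$ is attained at least twice. Define
\begin{align*}
 \phi(m)={}&(m-n+e+1)_++\sum_{1\le j\le n/2-e}[l\geq e+j]\,[m\geq n-e-j]\\
 &-\tfrac12[n\text{ even}]\,[l\geq\tfrac n2]\,[m\geq\tfrac n2].
\end{align*}
We claim that
\[
 (m+m'-n+1)_+=\phi(m)+\phi(m').
\]
If $l<n/2$, then $\phi(m)=(m+l-n+1)_+$. Both sides of the claim vanish if
$m,m'\le l$. If $m>l$, then $m'=l$ and $\phi(m')=0$, so the claim holds, and the
case $m'>l$ is symmetric. If $l\geq n/2$, then $\phi(m)=(m-\frac{n-1}2)_+$.
Now either $m=m'<n/2$ or $m,m'\geq n/2$, and the claim holds in both cases.

The symmetry $s\mapsto-s$ gives $A=q^{n-e}\int\phi(m)\Theta$. Since
$U_{n-e}^2\subset U_n$, we have $c(\eta^2)\le n-e$. So the first term of $\phi$
contributes $D(n-e)$, by Lemma~\ref{lem:GL2}(1). The other terms give the stated
values of $I$ by definition.
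\end{proof}

For $j>e$, the integrals in $A$ and in $B$ each meet only one conjugacy class of
tori. We evaluate them in the next two propositions.

\begin{prop}\label{prop:split}
If $n>4e$, then
\[
 \sum_{e<j\le n/2-e}I(j,n-e-j)-\tfrac12[n\text{ even}]\,I(\tfrac n2-e,\tfrac n2)
 =t_+\,(n-n_1+1)_+ .
\]
\end{prop}

\begin{proof}
The terms are $I(j,j'+e)$ with $j+j'=n-2e$ and $e<j\le j'$, and a term with
$j=j'$ has weight $\frac12$.

Suppose that $\rho=\pi(\alpha,\beta)$. The map $(u,u')\mapsto(u'-u,-uu')$ sends
$U_j\times U_{j'}$ into $\Omega(j,j'+e)$, since $1+a-s=(1-u')(1+u)$. It is
injective because $-1\notin U_j$, and its Jacobian has absolute value $q^{-e}$.
Comparing volumes shows that it is bijective. On its image,
\[
 \Theta(u'-u,-uu')=q^e\alpha(-1)\bigl(\alpha(u)\beta(u')+\alpha(u')\beta(u)\bigr).
\]
Hence $t_+=q^e\alpha(-1)$, and
\[
 I(j,j'+e)=t_+\bigl([c(\alpha)\le j,\ c(\beta)\le j']
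 +[c(\alpha)\le j',\ c(\beta)\le j]\bigr).
\]
The weighted sum is $t_+$ times the number of ordered pairs $(j,j')$ with sum
$n-2e$ such that $j\geq\max(c(\alpha),e+1)$ and $j'\geq\max(c(\beta),e+1)$.
There are $(n-n_1+1)_+$ such pairs.

Suppose that $\rho$ is square-integrable, and fix $j>e$. Let $R(i)$ be the sum
of $\mu(-1)$ over the $\mu\in X_j$ with $c(\rho\otimes\mu)\le i$. By
\eqref{eq:tunnell}, this set of characters is empty for $i<c_0$, and otherwise
it is $X_j\cap\alpha^{-1}X_{\lfloor i/2\rfloor}$. For $i\geq2e+2$ it is a union
of cosets of $X_{e+1}$, so $R(i)=0$ because $-1\notin U_{e+1}$. For
$i\le 2e+1$ we have $X_{\lfloor i/2\rfloor}\subset X_e$ and $-1\in U_e$.
Consequently, for $r\geq2e+1$,
\[
 \sum_{\mu\in X_j}\mu(-1)D_\mu(r)=\sum_{i\le r}R(i)=[c(\alpha)\le j]\,T,
\]
where
\begin{equation}\label{eq:T}
 T=\alpha(-1)\sum_{c_0\le i\le2e+1}|X_{\lfloor i/2\rfloor}|.
\end{equation}
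If $T\neq0$, then $c_0\le2e+1$ and $c^*=\max(2c(\alpha),2e+2)$ is even. In that
case $c(\alpha)\le j$ is equivalent to $c^*\le2j$, and it implies
$c(\eta^2)\le j$. So in all cases Lemma~\ref{lem:GL2}(2) gives
$I(j,j'+e)=[c^*\le2j]\,T$. Letting $j$ tend to infinity shows that
$T=\Theta(0,-1)=2t_+$. For even $c^*$, the weighted number of $j$ with
$c^*\le2j\le n-2e$ is $\frac12(n-n_1+1)_+$, and the result follows.
\end{proof}

\begin{prop}\label{prop:B}
Let $n$ be even. If $n\le4e$, then
$B=\frac12\eta(\Delta)I(\frac n2-e,\frac n2)$. If $n>4e$, then
$B=t_-[n\geq n_1]$.
\end{prop}

\begin{proof}
Put $j=n/2-e$ and $\Omega=\Omega(j,j+e)$. If $j\le e$, the substitution
$a\mapsto\Delta a$ preserves $\Omega$. This proves the first assertion.

Let $j>e$ and $\iota=1/\sqrt\Delta$. Consider the map
$\xi\mapsto(s,a)=(\tr\xi,\Delta N\xi)$ on $\iota+\pp_E^j$. For $\xi=\iota+\zeta$
we have $s=\tr\zeta\in\pp^j$ and
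\[
 1+a-s=-\tr\bigl((1+\sqrt\Delta)\zeta\bigr)+\Delta N\zeta\in\pp^{j+e}.
\]
So the image lies in $\Omega$. The map is injective because
$-\iota\notin\iota+\pp_E^j$, and its Jacobian has absolute value
$|\xi-\bar\xi|=q^{-e}$. Comparing volumes shows that it is a bijection onto
$\Omega$. All the classes in $B$ are therefore elliptic, and $B=t_-=0$ for a
principal series.

Otherwise let $\rho'$ be the Jacquet--Langlands transfer of $\rho$ to the
quaternion division algebra $\mathbb D=E\oplus E\Pi$, where $\Pi^2=\varpi$, with
maximal ideal $\mathfrak P$. Its character is $-\Theta_\rho$, and it is trivial
on $1+\mathfrak P^i$, $i\geq1$, exactly when $c(\rho)\le i+1$; see
\cite[Chapter~13]{BH}. We have
\[
 \iota(1+\mathfrak P^{2j-1})=\iota+\pp_E^j+\pp_E^{j-1}\Pi .
\]
Adding an element of $\pp_E^{j-1}\Pi$ to $\xi$ fixes $s$ and translates $a$ by
an element of $\pp^{2j-1}\subset\pp^{j+e}$, which preserves $\Omega$. Hence $B$
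is $-\frac12\eta(\Delta)$ times the mean of $\tr\rho'$ over
$\iota(1+\mathfrak P^{2j-1})$. The subgroup $1+\mathfrak P^{2j-1}$ is normal, so
this mean is $[c(\rho)\le2j]\tr\rho'(\iota)$. As $2j\geq2e+2$, the condition
$c(\rho)\le2j$ is equivalent to $n\geq n_1$.
\end{proof}

\begin{thm}\label{thm:dim}
Let $F$ be any finite extension of $\Q_p$, let $\tau$ be an irreducible generic
representation of $\PGL_2(F)$, and let $\eta$ be any character of $\OO^\times$.
Then $V_n=0$ for $n<n_0$. For $n\geq n_0$, put
$J=\min(e,\lfloor\frac{n-\kappa}2\rfloor-e)$. Then
\begin{align*}
 \dim V_n={}&D(n-e)+\sum_{j=1}^JI(j,n-e-j)\\
 &+\Bigl(\frac{w+w^\flat}2-q^e\Bigr)(n-n_1+1)_+
 +\frac{w-w^\flat}2\,[n\text{ even},\ n\geq n_1],
\end{align*}
where, for the indices that occur,
\[
 I(j,r)=\frac{[r\geq c(\eta^2)]}{q-1}\sum_{c(\mu)\le j}
 \bigl(qD_\mu(r)-D_\mu(r+1)\bigr).
\]
\end{thm}

\begin{proof}
By Lemma~\ref{lem:GL2}(3), the two coefficients are $t_+$ and $t_-$. The
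expression for $I$ is Lemma~\ref{lem:GL2}(2), since $-1\in U_e$. For $n>4e$ we
have $J=e$, and the theorem follows from
Propositions~\ref{prop:AB}--\ref{prop:B}.

Let $n\le4e$. The last two terms vanish because $n_1\geq4e+2$. If $n=0$, the
formula is the standard fact that $\Pi(\tau)$ has a spherical vector, unique up
to scalars, exactly when $\tau$ is unramified. For odd $n$ it is
Proposition~\ref{prop:A}. For even $n>0$ we have found
\[
 d(n)=D(n-e)+\sum_{1\le j\le n/2-e}I(j,n-e-j)
 +\tfrac12(\eta(\Delta)-1)\,I(\tfrac n2-e,\tfrac n2).
\]
If $\kappa=0$, then $\eta(\Delta)=1$, as required. Let $\kappa=1$, so that
$n>2e$. The last display holds for every nonsquare $\Delta\in U_{2e}$. Either
$\eta(\Delta)=-1$ for all of them, or $\eta(\Delta)$ takes two different values,
which forces $I(\frac n2-e,\frac n2)=0$. In both cases the term $j=n/2-e$ drops
out.
\end{proof}

\begin{cor}\label{cor:niwa}
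If $n\in\{2e,2e+1\}$ and $c(\eta)\le n$, then $\dim V_n=(n-e-c(\rho)+1)_+$.
\end{cor}

\section{Newvectors of Prescribed $\eta$-type}

From now on $c=c(\rho)$. Let $H(n)=D(n-e)+\sum_{j=1}^JI(j,n-e-j)$ for
$n\geq n_0$, and $H(n)=0$ for $n<n_0$. We have $c(\eta^2)<c^*$ and
$c(\eta)\le\max(2e+1,c(\eta^2)+e)$, and the same bound holds for
$c(\eta^\flat)$. Hence
\begin{equation}\label{eq:n0}
 \max(1,n_0,n_0^\flat)<n_1 .
\end{equation}
Since $t_+^\flat=t_+$ and $t_-^\flat=-t_-$, Lemma~\ref{lem:old} and
Theorem~\ref{thm:dim} give the number of newvectors at every level:
\begin{equation}\label{eq:nu}
\begin{split}
 \nu(n)={}&H(n)-H(n-1)-H^\flat(n-1)+H^\flat(n-2)\\
 &+t_+[n=n_1]+t_-\bigl[n=2\lceil n_1/2\rceil\bigr].
\end{split}
\end{equation}

\begin{remark}
Roberts and Schmidt \cite{RS} take the old space at level $n$ to be
$V(0,n-1)+V(-2,n)$. By Lemma~\ref{lem:old}, their new quotient has dimension
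$\nu(n)+\nu^\flat(n-1)$. So \eqref{eq:nu} also gives the levels of their
newforms.
\end{remark}

\begin{lem}\label{lem:telescope}
Let $n\geq n_0$. If $c(\eta^2)<c$ and $c(\rho\otimes\mu)=c$ for all
$\mu\in X_J$, then $H(n)=q^JD(n-e-J)$.
\end{lem}

\begin{proof}
For $j\le J$ we have $I(j,r)=q^jD(r)-q^{j-1}D(r+1)$. This includes the case
$r<c(\eta^2)$, where both sides vanish. The sum now telescopes.
\end{proof}

\subsection{Deep Representations}
We call $\rho$ \emph{deep} if $c^*=c$. Thus either $\rho$ is square-integrable
with $c\geq2e+2$, or $\rho=\pi(\alpha,\beta)$ with $c(\alpha),c(\beta)>e$. For
odd $p$ this says that $L(s,\rho)=1$. For $F=\Q_2$ it says that $L(s,\rho)=1$
and $c\geq4$.

\begin{thm}\label{thm:deep}
Let $\rho$ be deep. Then $V_n=0$ for $n<c+2e$, and $\nu(n)=0$ for $n\neq c+2e$.
The space $V_{c+2e}$ has a basis $\{v^a:a\in\mathcal A\}$, unique up to scalars,
such that $v^a$ has support $a\OO^{\times2}$.
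\end{thm}

\begin{proof}
Lemma~\ref{lem:telescope} applies at every level $n\geq n_0$. If $J<e$, then
$n\le4e$ and $n-e-J=\lceil\frac{n+\kappa}2\rceil\le2e+1<c$. Therefore
$H(n)=H^\flat(n)=q^eD(n-2e)$ for all $n$. So $V_n=V_n^\flat=0$ for
$n<n_1=c+2e$, and
\[
 \nu(n)=(q^e+t_+)[n=n_1]+t_-\bigl[n=2\lceil n_1/2\rceil\bigr].
\]
If $n_1$ is odd, then $\nu(n_1+1)=t_-$ and $\nu^\flat(n_1+1)=-t_-$, so $t_-=0$.
In both parities, $\nu(n)=w\,[n=n_1]$.

By \eqref{eq:n0} and the Iwahori factorization of $K_{n_1-1}$, averaging over
$x(\pp^{-1})$ maps $V_{n_1}$ into $V(-1,n_1)=V^\flat_{n_1-1}=0$. So every vector
of $V_{n_1}$ is supported on units. By (W2) and Lemma~\ref{lem:support}, the map
$v\mapsto(\ell_a(v))_{a\in\mathcal A}$ is injective on $V_{n_1}$. Since
$\dim V_{n_1}=w$, it is bijective, and we take the dual basis.
\end{proof}

\begin{cor}
Let $\pi$ be square-integrable, of central sign $\eta(-1)$. Its
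$\eta$-conductor $c_\eta(\pi)=\min\{n:V_n\neq0\}$ is
\[
 c_\eta(\pi)=\begin{cases}
 \max(2e+\kappa,\ 2c-1-\kappa),&c\le2e+1,\\
 c+2e+[w=0],&c\geq2e+2 .
 \end{cases}
\]
\end{cor}

\begin{proof}
In the second case, use Theorem~\ref{thm:deep} for $(\tau,\eta)$ and for its
twist, together with Lemma~\ref{lem:old}. Here $w+w^\flat>0$ by (W2) and
Lemma~\ref{lem:support}. In the first case $c(\eta^2)\le e$, so $n_0=2e+\kappa$.
For $n$ between $n_0$ and the stated value, $J\le(c-1-e)_+<c/2$. By
\eqref{eq:tunnell} and Lemma~\ref{lem:telescope},
$d(n)=q^JD(\lceil\frac{n+\kappa}2\rceil)$. This is nonzero exactly when
$n\geq2c-1-\kappa$.
\end{proof}

\subsection{The Remaining Representations over $\Q_p$}
We now make \eqref{eq:nu} explicit for $F=\Q_p$. Call $\pi(\alpha,\beta)$
\emph{half-ramified} if exactly one of $\alpha,\beta$ is ramified.

\begin{prop}\label{prop:table}
Let $F=\Q_p$ and suppose that $\rho$ is not deep. The following table lists each
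level $n$ exactly $\nu(n)$ times.
\[
\begin{array}{c|l|l|l}
 p&\rho&\kappa=0&\kappa=1\\ \hline
 \text{odd}&\text{unramified}&0,1&1,2\\
 &\text{Steinberg},\ c=1&1&1,2\\
 &\text{half-ramified}&\text{does not occur}&c,\ c+1\\ \hline
 2&\text{unramified}&2,2,3,5&3,5,6,6\\
 &\text{Steinberg},\ c=1&2,3,5&3,5,6,6\\
 &\text{supercuspidal},\ c=2&3,5&3,5,6,6\\
 &\text{supercuspidal},\ c=3&5&4,5,6,6\\
 &\text{half-ramified}&\text{does not occur}&c+1,\ c+3,\ c+4,\ c+4
\end{array}
\]
\end{prop}

\begin{proof}
The list of representations is complete because $X_e$ is trivial for $\Q_p$.

Let $\rho$ be half-ramified. Then $c=c(\eta^2)$, $t_+=q^e$, $t_-=0$ and
$n_0=n_0^\flat=c+e$. For odd $p$ we have $H=H^\flat=D$ and $n_1=c+1$. For $p=2$
we have $c\geq3$, $n_1=c+4$ and $H(n)=H^\flat(n)=[n=c+1]+2D(n-2)$. These rows
now follow from \eqref{eq:nu}.

In the other rows $\eta^2=1$ on the units. So $\eta(\Delta)=(-1)^\kappa$,
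$\kappa^\flat=1-\kappa$ and $n_1=4e+2$. We claim that
\[
 2t_+=2e+2-c,\qquad 2t_-=-(-1)^\kappa c .
\]
This is clear for $c=0$. For $c\geq1$ the first equality is \eqref{eq:T}. For
the second we must show that $\tr\rho'(\iota)=c$. If $c=1$, then $\rho'$ is an
unramified character. If $p=2$ and $c\in\{2,3\}$, then
$\iota\in1+\mathfrak P^2$, and an unramified twist of $\rho'$ is an irreducible
representation of $\mathbb D^\times/\Q_2^\times(1+\mathfrak P^2)\simeq S_4$ of
dimension greater than one. It is trivial on the image of $1+\mathfrak P$, the
normal subgroup of order four, exactly when $c=2$. So its dimension is $c$,
which proves the claim.

The second line of \eqref{eq:nu} is therefore $(e+1-(1-\kappa)c)[n=4e+2]$. For
odd $p$ we have $H(n)=[n\geq\kappa]D(n)$. For $p=2$ we have
$I(1,r)=2D(r)-D(r+1)$, and the values of $H$ are
\[
\begin{array}{c|cccc}
 &n=2&n=3&n=4&n\geq5\\ \hline
 \kappa=0&D(1)&D(2)&2D(2)&2D(n-2)\\
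 \kappa=1&0&D(2)&D(3)&2D(n-2)
\end{array}
\]
Substitution in \eqref{eq:nu} gives the table.
\end{proof}

It remains to split the two-dimensional new spaces in the table.

\begin{prop}\label{prop:double}
Let $F=\Q_2$, let $\pi$ be unitary and $\rho$ not deep, and suppose that
$\nu(n)=2$.
\begin{enumerate}
\item If $n=2$, the vectors of $V_2=V^\new(0,2)$ supported in
$\{0,\eta(-1)\}+4\Z_2$ form a line.
\item If $n>2$, then $V^\new(0,n)$ is the sum of two lines, supported in
$1+4\Z_2$ and in $3+4\Z_2$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) is the local form of Kohnen's plus condition \cite{Kohnen,HI}. Put
$z=\eta(-1)$. The representation $\pi$ is induced from a character which equals
$\eta=\chi_z$ on the units. Let $K'$ be the conjugate of $\ov{K_0}$ containing
$x(\frac14\Z_2)$ and $y(4\Z_2)$, and let $\omega'$ be the Weil representation
attached to $\psi(z\,\cdot)$. By the Iwasawa decomposition,
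$\varphi\mapsto(g\mapsto\omega'(g)\varphi(0))$, $g\in K'$, is a $K'$-map from
$\omega'$ to $\pi$. The image of $\mathbf 1_{\Z_2}$ is a nonzero vector of $V_2$
whose components modulo $4$ lie at $0$ and $z$. On the other hand, $V_2$
contains the function in the induced model which vanishes off the double coset
of the Weyl element. Its Jacquet integral $\ell_a$ is nonzero for every nonzero
$a\in\Z_2$. This proves (1).

In (2), the table shows that $n=f+3$, where $f=c(\eta)\geq3$. Let $r\le3$ and
$m\geq f+r$, so that also $m\geq2r$. For $b\in2^{-r}\Z_2$ and $b'\in2^m\Z_2$,
the unit $u=1+bb'$ is a square, $\eta(u)=1$, and $b/u\equiv b\pmod{\Z_2}$. By
Lemma~\ref{lem:weil}(1), and because unit squares are $1$ modulo $8$, the
element $x(b)$ preserves $V_m$. So $V_n$ contains the components modulo $8$ of
its vectors, and $V_{n-1}$ contains the components modulo $4$ of its vectors.

Let $Y\subset V_n$ and $Y'\subset V_{n-1}$ be the subspaces supported on units.
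They are the orthogonal complements of $V(-1,n)$ and $V(-1,n-1)$, so
$V^\new(0,n)$ is the orthogonal complement of $Y'$ in $Y$. By
Lemma~\ref{lem:old} and the table, $\dim Y=4$ and $\dim Y'=2$. By
Lemma~\ref{lem:support}, $Y$ is the sum of four lines $Y_a$, supported in
$a+8\Z_2$ for $a=1,3,5,7$. Also $Y'$ is the sum of its intersections with
$Y_1\oplus Y_5$ and $Y_3\oplus Y_7$. It suffices to show that both intersections
are lines, and this holds if $Y'$ contains no $Y_a$.

Suppose that $Y_a\subset V_{n-1}$. Apply Lemma~\ref{lem:weil}(1) to
$y(2^{f+2})x(\frac18)$, with $u=1+2^{f-1}$. We obtain
\[
 \eta(u)\,\lambda(\tfrac18,u)\,\psi(-2^{f-4}a/u)=1 .
\]
The first factor is $-1$. The other two are both $1$ if $f\geq4$, and both $-1$
if $f=3$. This is a contradiction.
\end{proof}

\section{Newforms of Half-Integral Weight}

Fix $k\geq1$. For an even Dirichlet character $\chi$, let
$S(N,\chi)=S_{k+1/2}(N,\chi)$. When $k=1$ we replace this space by the
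orthogonal complement of the unary theta series. We put $S(N,\chi)=0$ unless $N$
is divisible by $4$ and by the conductor of $\chi$. In this section $\chi_t$ is
the Dirichlet character of $\Q(\sqrt t)$, and $(f|B_t)(z)=f(tz)$. Let
$\mathcal Y_p$ and $\mathcal Y'_p$ be the orthogonal projections of $S(N,\chi)$
onto
\[
 S(N/p,\chi)\qquad\text{and}\qquad S(N/p,\chi\chi_p)|B_p ,
\]
and define
\[
 S^\new(N,\chi)=\bigcap_{p\mid N}\bigl(\ker\mathcal Y_p\cap\ker\mathcal Y'_p\bigr).
\]

Let $\Phi$ be a newform of weight $2k$, of any level, with character $\chi^2$.
Let $S(N,\chi;\Phi)$ consist of the forms on which $T(p^2)$ acts by the $p$-th
coefficient of $\Phi$ for almost all $p$, and define $S^\new(N,\chi;\Phi)$ in
the same way. Then $S(N,\chi)$ is the orthogonal sum of the spaces
$S(N,\chi;\Phi)$ \cite{Shimura,W81}.

Regard $\chi_0=\chi\chi_{-1}^k$ as an idele class character, with local
components $\eta_p$. Let $\rho=\otimes\rho_v$ be the unitary automorphic
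representation of $\Phi$, and put $\tau=\rho\otimes\chi_0^{-1}$. Take the global
additive character with $\psi_\infty(x)=e^{2\pi ix}$. A subscript $p$ refers to
the local objects attached to $(\tau_p,\eta_p)$.

By Waldspurger's multiplicity formula \cite{W80,W91}, the genuine cusp forms
belonging to $\tau$ form the multiplicity-free sum of the products
$\otimes\pi_v$, with $\pi_v\subset\Pi(\tau_v)$, whose central signs have product
$1$. Under adelization \cite[\S III]{W81}, the weight forces $\pi_\infty$ to be
the holomorphic member, whose sign is $(-1)^k$, and the character forces the
sign of $\pi_p$ to be $\eta_p(-1)$. The product of these signs is
$\chi(-1)=1$. Hence
\begin{equation}\label{eq:adelic}
 S(N,\chi;\Phi)\simeq\bigotimes_pV_p(0,\ord_pN).
\end{equation}
This is compatible with inclusions of levels and with orthogonality. Taking the
component at $a$ modulo $p^r$ corresponds to restricting the Fourier series
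$f=\sum a_f(m)e^{2\pi imz}$ to $m\equiv a\pmod{p^r}$.

\begin{thm}\label{thm:global}
Let $k\geq1$, let $4\mid N$, and let $\chi$ be any even character modulo $N$.
\begin{enumerate}
\item We have
$S(N,\chi)=\bigoplus_{Mt\mid N}S^\new(M,\chi\chi_t)|B_t$.
\item For every $\Phi$,
\[
 \dim S(N,\chi;\Phi)=\prod_pd_p(\ord_pN),\qquad
 \dim S^\new(N,\chi;\Phi)=\prod_p\nu_p(\ord_pN).
\]
Here $d_p$ is given by Theorem~\ref{thm:dim}. If $\rho_p$ is deep, then
$\nu_p(n)=w_p\,[n=c(\rho_p)+\ord_p4]$. Otherwise $\nu_p$ is given by
Proposition~\ref{prop:table}.
\item A nonzero space $S^\new(N,\chi;\Phi)$ is the orthogonal sum of lines, one
for each way of choosing one of the following conditions at every prime with
$\nu_p(\ord_pN)>1$.
\begin{enumerate}
\item If $\rho_p$ is deep: $a_f(m)=0$ unless $m$ lies in a chosen class of
$\mathcal A_p\subset\Z_p^\times/\Z_p^{\times2}$.
\item If $p=2$, $\rho_2$ is not deep and $64\mid N$: $a_f(m)=0$ unless $m$ lies
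in a chosen odd class modulo $4$.
\item If $p=2$, $\rho_2$ is unramified and $8\nmid N$: either $a_f(m)=0$ unless
$m\equiv0,\eta_2(-1)\pmod4$, or $f$ is orthogonal to all such forms.
\end{enumerate}
In particular, an eigenform in $S^\new(N,\chi)$ satisfying such a set of
conditions is determined up to a scalar by the conditions and by almost all of
its Hecke eigenvalues.
\end{enumerate}
\end{thm}

\begin{proof}
By \cite[Lemma~7]{SS}, the space $S(M,\chi\chi_t)|B_t$ consists of the forms in
$S(Mt,\chi)$ with $a_f(m)=0$ for $t\nmid m$. The map $B_t$ commutes with almost
all $T(p^2)$ and preserves orthogonality. So \eqref{eq:adelic} identifies
\[
 S(M,\chi\chi_t;\Phi)|B_t\simeq\bigotimes_pV_p(i_p,j_p),
 \qquad i_p=-\ord_pt,\quad j_p=\ord_p(Mt).
\]
Replacing $(M,t)$ by $(M/p,t)$ lowers $j_p$ by one, and replacing it by
$(M/p,tp)$ lowers $i_p$ by one. Therefore $S^\new(M,\chi\chi_t;\Phi)|B_t$
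corresponds to $\bigotimes_pV_p^\new(i_p,j_p)$. Parts (1) and (2) follow from
Lemma~\ref{lem:old}, Theorems~\ref{thm:dim} and~\ref{thm:deep}, and
Proposition~\ref{prop:table}. For (3), take tensor products of the lines in
Theorem~\ref{thm:deep} and Proposition~\ref{prop:double}. Vectors with disjoint
supports are orthogonal, since they have no component in common modulo a high
power of $p$.
\end{proof}

\begin{remark}
Let $\Phi$ be the newform of weight $2$ and level $32$, and let $\chi$ be $1$ or
$\chi_2$. At $p=2$ we have $c=c_0=5$, so $t_+=t_-=0$ and $w=2$. For each of the
two characters there are exactly two new lines over $\Phi$, both of level $128$.
This agrees with the forms found by Tunnell in his work on congruent numbers
\cite{T83}.
\end{remark}

\section{Relation with Niwa's Isomorphism and with Hecke Eigenspaces}

\subsection{Niwa's isomorphism over totally real fields}
Let $L$ be a totally real field, let $k=(k_v)_{v\mid\infty}$ with $k_v\geq1$,
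and let $\mathfrak n$ be an integral ideal. Let $\chi$ be an idele class
character of finite order, with conductor dividing $4\mathfrak n$, such that
$\prod_{v\mid\infty}\chi_v(-1)(-1)^{k_v}=1$. Thus $\chi$ now plays the role of
$\chi_0$. We use the additive character $\psi\circ\tr_{L/\Q}$. At a place where
its conductor is not $0$, we transport the definitions of Section~2 by a
diagonal element of $\GL_2(L_v)$, so that the compact subgroups again preserve
the line of $\mathbf 1_{\OO_v}$ in the Weil representation.

Let $S_{k+1/2}(4\mathfrak n,\chi)$ be the space of holomorphic genuine cusp
forms of weight $k+1/2$, orthogonal to the unary theta series, which are of
$\chi_v$-type at level $\ord_v(4\mathfrak n)$ for every finite $v$. Let
$S_{2k}(2\mathfrak n,\chi^2)$ be the space of adelic Hilbert cusp forms of
weight $2k$, level $2\mathfrak n$ and central character $\chi^2$.

\begin{cor}
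A cuspidal representation $\rho$ of weight $2k$ and central character $\chi^2$
occurs in $S_{k+1/2}(4\mathfrak n,\chi)$ with multiplicity
$\prod_vd_v(\ord_v4\mathfrak n)$. If $\mathfrak n$ is squarefree, not
necessarily odd, then
\[
 S_{k+1/2}(4\mathfrak n,\chi)\simeq S_{2k}(2\mathfrak n,\chi^2)
\]
as modules for the Hecke operators prime to $2\mathfrak n$.
\end{cor}

\begin{proof}
The proof of \eqref{eq:adelic} applies over $L$ and gives the multiplicity. If
$\mathfrak n$ is squarefree, Corollary~\ref{cor:niwa} turns it into
$\prod_v(\ord_v(2\mathfrak n)-c(\rho_v)+1)_+$. By \cite{Casselman} this is the
multiplicity of $\rho$ in $S_{2k}(2\mathfrak n,\chi^2)$.
\end{proof}

\subsection{Forms with new Shimura lift}
We return to $\Q$ and assume that $\chi^2=1$. Let $p$ be odd and
$n=\ord_pN\geq2$. Then $\mathcal Y_p$ is the operator $p^{-1}\mathcal Y_{n-1}$
of \cite{BKP}. Ueda's twisting operator $R_p$, which multiplies $a_f(m)$ by
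$(\frac mp)$, acts on each $S(N,\chi;\Phi)$. The following corollary supplies the
description by Hecke operators sought in \cite{BKP} at the odd primes which are
not covered by \cite{BP1,BP2}.

\begin{cor}
The common kernel of $\mathcal Y_p$, $\mathcal Y'_p$ and $\mathcal Y_pR_p$ in
$S(N,\chi)$ is the sum of the spaces $S(N,\chi;\Phi)$ over the newforms $\Phi$
whose level is exactly divisible by $p^n$. The third operator may be omitted
unless $n=2$ and $\chi$ is ramified at $p$.
\end{cor}

\begin{proof}
By \eqref{eq:adelic} the question is local at $p$. As $\eta^2=1$, the
representation $\rho$ is not half-ramified. If $c=n$, then $\rho$ is deep, and
$\mathcal Y_p=\mathcal Y'_p=0$ on $V_n$ by Theorem~\ref{thm:deep}. If $c\neq n$,
then $\nu(n)=0$ unless $n=2$, $\kappa=1$ and $c\le1$.

In this last case let $v$ span $V^\new(0,2)$, and suppose that
$\mathcal Y_pR_pv=0$. The average of $v$ over $x(\pp^{-1})$ lies in $V(-1,2)$,
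so it vanishes. Thus $v$ and $R_pv$ are supported on units, $R_pv$ is new, and
$R_pv=\pm v$. So $v$ is supported on one square class. Since $\nu(1)=1$, some
$v'\in V_1$ is not fixed by $x(\pp^{-1})$. The part of $v'$ supported on that
square class lies in $V_2$. It is a multiple of $v$ by Lemma~\ref{lem:support},
and it is orthogonal to $v$, so it is zero.

On the other hand, $v'\in V^\flat(1,0)$ and $\eta^\flat=1$. So $v'$ is the image
of a point under an $\SL_2(\Z_p)$-map from the permutation representation on
$\mathbb P^1(\mathbb F_p)$, and the upper unipotent group of $\SL_2(\mathbb F_p)$
acts freely on the orbit of this point. The map is injective on the Steinberg
summand, because $v'$ is not invariant. Hence every component $v'_a$ with
$a\in\mathbb F_p^\times$ is nonzero, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKP} E.~M. Baruch, M. Karameris and S. Purkait, \emph{Hecke subalgebras
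and local newforms for the metaplectic double cover of $\SL_2(\Q_p)$},
arXiv:2608.29922.

\bibitem{BP1} E.~M. Baruch and S. Purkait, \emph{Newforms of half-integral
weight: the minus space counterpart}, Canad. J. Math. \textbf{72} (2020).

\bibitem{BP2} E.~M. Baruch and S. Purkait, \emph{Newforms of half-integral
weight: the minus space of $S_{k+1/2}(\Gamma_0(8M))$}, Israel J. Math.
\textbf{232} (2019).

\bibitem{BH} C.~J. Bushnell and G. Henniart, \emph{The Local Langlands
Conjecture for $\GL(2)$}, Springer, 2006.

\bibitem{Casselman} W. Casselman, \emph{On some results of Atkin and Lehner},
Math. Ann. \textbf{201} (1973).

\bibitem{HI} K. Hiraga and T. Ikeda, \emph{On the Kohnen plus space for Hilbert
modular forms of half-integral weight I}, Compos. Math. \textbf{149} (2013).

\bibitem{I1} H. Ishimoto, \emph{Conductors and local newforms for the
metaplectic group of rank $1$}, preprint.

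\bibitem{I2} H. Ishimoto, \emph{Kohnen--Ueda local newforms}, arXiv:2608.22442.

\bibitem{Kohnen} W. Kohnen, \emph{Newforms of half-integral weight}, J. Reine
Angew. Math. \textbf{333} (1982).

\bibitem{Li} W.-W. Li, \emph{La formule des traces pour les rev\^etements de
groupes r\'eductifs connexes. II. Analyse harmonique locale}, Ann. Sci. \'Ec.
Norm. Sup\'er. \textbf{45} (2012).

\bibitem{Luo} C. Luo, \emph{Endoscopic character identities for metaplectic
groups}, J. Reine Angew. Math. \textbf{768} (2020).

\bibitem{Niwa} S. Niwa, \emph{On Shimura's trace formula}, Nagoya Math. J.
\textbf{66} (1977).

\bibitem{OM} O.~T. O'Meara, \emph{Introduction to Quadratic Forms}, Springer,
1963.

\bibitem{Rao} R. Ranga Rao, \emph{On some explicit formulas in the theory of
Weil representation}, Pacific J. Math. \textbf{157} (1993).

\bibitem{RS} B. Roberts and R. Schmidt, \emph{On the number of local newforms in
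a metaplectic representation}, Adv. Lect. Math. \textbf{19} (2011), 505--530.

\bibitem{Schmidt} R. Schmidt, \emph{Some remarks on local newforms for
$\GL(2)$}, J. Ramanujan Math. Soc. \textbf{17} (2002).

\bibitem{Schultz} J.~P. Schultz, \emph{Lifting of characters of
$\widetilde{\SL}_2(F)$ and $\mathrm{SO}_{1,2}(F)$ for $F$ a nonarchimedean local
field}, Ph.D. thesis, University of Maryland, 1998.

\bibitem{SS} J.-P. Serre and H.~M. Stark, \emph{Modular forms of weight $1/2$},
Lecture Notes in Math. \textbf{627}, Springer, 1977.

\bibitem{Shimura} G. Shimura, \emph{On modular forms of half integral weight},
Ann. of Math. \textbf{97} (1973).

\bibitem{T78} J.~B. Tunnell, \emph{On the local Langlands conjecture for
$\GL(2)$}, Invent. Math. \textbf{46} (1978).

\bibitem{T83} J.~B. Tunnell, \emph{A classical Diophantine problem and modular
forms of weight $3/2$}, Invent. Math. \textbf{72} (1983).

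\bibitem{Ueda88} M. Ueda, \emph{The decomposition of the spaces of cusp forms of
half-integral weight and trace formula of Hecke operators}, J. Math. Kyoto Univ.
\textbf{28} (1988); supplement, ibid. \textbf{31} (1991), 307--309.

\bibitem{Ueda93} M. Ueda, \emph{On twisting operators and newforms of
half-integral weight}, Nagoya Math. J. \textbf{131} (1993); II, ibid.
\textbf{149} (1998).

\bibitem{Ueda04} M. Ueda, \emph{On newforms of half-integral weight in the case
of level $2^m$} (Japanese), RIMS K\^oky\^uroku \textbf{1398} (2004), 6--21.

\bibitem{UY} M. Ueda and S. Yamana, \emph{On newforms for Kohnen plus spaces},
Math. Z. \textbf{264} (2010).

\bibitem{W80} J.-L. Waldspurger, \emph{Correspondance de Shimura}, J. Math.
Pures Appl. \textbf{59} (1980).

\bibitem{W81} J.-L. Waldspurger, \emph{Sur les coefficients de Fourier des formes
modulaires de poids demi-entier}, J. Math. Pures Appl. \textbf{60} (1981).

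\bibitem{W91} J.-L. Waldspurger, \emph{Correspondances de Shimura et
quaternions}, Forum Math. \textbf{3} (1991).

\end{thebibliography}

\end{document}
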